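\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\proj}{\mathbb P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bD}{\mathbf D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ha}{\hat\alpha}
\DeclareMathOperator{\Prob}{Prob}
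\DeclareMathOperator{\Ad}{Ad}

\title[Horospherical invariant measures for projective cocycles]
{Projective cocycles over actions of semisimple groups: measures invariant under the horospherical group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $SL(2,\R)$ act on a measurable vector bundle, preserving an ergodic probability measure $\nu$ on the base. We classify the lifts of $\nu$ to the projectivized bundle that are invariant under the horocycle flow. No irreducibility, integrability or simplicity of Lyapunov exponents is assumed, and the classification holds for linear semisimple groups of any rank. For an irreducible bundle, every such lift is invariant under the upper triangular group, and the ergodic ones correspond to the compact orbits of the algebraic hull. This strengthens a theorem of Bonatti, Eskin and Wilkinson. As an application we give a necessary and sufficient condition for unique ergodicity of the foliated horocycle flow of an irreducible representation of a cocompact lattice.
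\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of real points of a simply connected semisimple algebraic group over $\R$, and assume that $G$ has no compact factors. Every connected linear semisimple Lie group without compact factors is a quotient of such a group. Let $P=MAN$ be a minimal parabolic subgroup, and let $N^-$ be the horospherical subgroup opposite to $N$. Fix a one-parameter subgroup $\{a^t\}$ of $A$ such that
\[
n_t:=a^tna^{-t}\longrightarrow e\quad\text{as }t\to+\infty,\quad\text{for all }n\in N^-.
\]
The basic example is $G=SL(2,\R)$, with
\[
a^t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u_+^s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
u_-^s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
Here $N=U_+=\{u_+^s\}$ gives the horocycle flow, and $P=\pm AU_+$.

Let $G$ act ergodically on a standard probability space $(X,\nu)$, preserving $\nu$. Suppose that the action lifts to a measurable vector bundle $\bH\to X$ with fiber $V=\F^d$, where $\F=\R$ or $\C$. In a measurable trivialization it has the form $g(x,w)=(gx,\alpha(g,x)w)$, for a measurable cocycle $\alpha\colon G\times X\to GL(V)$. By a \emph{lift} we mean a probability measure on $\proj(\bH)$ that projects to $\nu$.

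\begin{definition}[irreducible, integrable]
The bundle $\bH$ is \emph{irreducible} if its only $G$-invariant measurable subbundles are $0$ and $\bH$. It is \emph{integrable} if $\sup_{|t|\le1}\log^+\|\alpha(a^t,x)\|$ is $\nu$-integrable for some measurable choice of norms on the fibers. In that case $\bH=\bE_1\oplus\dots\oplus\bE_m$ denotes the Oseledets splitting of $a^t$, with exponents $\lambda_1>\dots>\lambda_m$.
\end{definition}

Bonatti, Eskin and Wilkinson \cite{BEW} proved that if $G=SL(2,\R)$ and $\bH$ is irreducible and integrable, then every $AU_+$-invariant lift is carried by $\proj(\bE_1)$. In this paper we assume invariance under $N$ only, we drop both hypotheses on $\bH$, and we determine the lifts themselves. The answer is expressed through the following group.

\begin{definition}[extended hull]
Let $\ha(g,x)=(\alpha(g,x),g)$. The \emph{extended hull} $L$ of $\bH$ is the algebraic hull of $\ha$ in the sense of Zimmer \cite[\S9.2]{Zi}: the smallest real algebraic subgroup of $GL(V)\times G$, up to conjugacy, that contains the values of a cocycle cohomologous to $\ha$. We write $\pi\colon L\to G$ for the second projection.
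\end{definition}

We will see in \S\ref{ss:hulls} that $\bH$ has a trivialization in which $\ha$ takes values in $L$. We state the irreducible case first.

\begin{theorem}\label{t:irr}
Suppose that $\bH$ is irreducible.
\begin{itemize}
\item[(a)] Every $N$-invariant lift is $AN$-invariant. If $G=SL(2,\R)$, it is $P$-invariant.
\item[(b)] The ergodic $P$-invariant lifts are in bijection with the compact $L$-orbits in $\proj(V)$.
\item[(c)] If $\bH$ is integrable, then every $N$-invariant lift is carried by $\proj(\bE_1)$.
\end{itemize}
\end{theorem}

Part (a) fails for reducible bundles.

\begin{example}\label{ex}
Let $G=SL(2,\R)$, $V=\R^2\oplus\R$ and $\alpha(g,x)=g\oplus1$. The lift $\nu\times\delta_{[1:0:1]}$ is invariant under $U_+$ but not under $A$. When $X=G/\Gamma$, this bundle is the flat bundle with monodromy $\gamma\mapsto\gamma\oplus1$.
\end{example}

The second coordinate of $\ha$ is there to detect finite-dimensional representations of $G$ inside $\alpha$, as in this example. Our main theorem shows that nothing else has to be taken into account.

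Let $\fl$ be the Lie algebra of $L$. The cocycle $\Ad\ha$ makes $G$ act on the bundles $X\times\fl$ and $X\times\fl^*$. Let $\bD\subset X\times\fl^*$ be the subbundle spanned by the measurable sections $\xi$ such that $a^{-t}\xi\to0$ in measure as $t\to+\infty$. A superscript $0$ denotes the Zariski identity component.

\begin{theorem}\label{t:main}
Let $\bH$ be any measurable vector bundle with a $G$-action as above. There are an amenable algebraic subgroup $Q\subset L$ with $\pi(Q)=P$, and a trivialization of $\bH$ in which $\ha(G\times X)\subset L$ and $\ha(P\times X)\subset Q$, such that the following hold.
\begin{itemize}
\item[(a)] Let $S$ be a closed subgroup with $N\subset S\subset P$. The $S$-invariant lifts are exactly the products $\nu\times\eta$, where $\eta$ is a probability measure on $\proj(V)$ invariant under $Q\cap\pi^{-1}(S)$.
\item[(b)] $Q$ is the normalizer in $L$ of its Lie algebra $\fq$, and $X\times\fq$ is the annihilator of $\bD$. If $\bH$ is integrable, then $X\times\fq$ is the sum of the Lyapunov subbundles of $X\times\fl$ with exponent $\ge0$. If $L$ is reductive, then $Q^0$ is a minimal parabolic subgroup of $L^0$.
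\item[(c)] The ergodic $P$-invariant lifts are in bijection with the compact $Q$-orbits in $\proj(V)$, each lift $\nu\times\eta$ corresponding to the support of $\eta$. Every $L$-orbit contains at most one compact $Q$-orbit. If $L$ is reductive, an $L$-orbit contains one if and only if it is compact.
\item[(d)] If $\bH$ is integrable, then an ergodic $P$-invariant lift is carried by the top Lyapunov subbundle of the smallest $G$-invariant subbundle that carries it.
\end{itemize}
Parts {\rm(a)} and {\rm(c)} also hold with $V$ replaced by any algebraic representation of $L$.
\end{theorem}

Horocycle invariant lifts have been studied before for flat bundles over $SL(2,\R)/\Gamma$. When the bundle is irreducible and integrable and $\dim\bE_1=1$, there is only one \cite{BEW}; this extends work of Bonatti and G\'omez-Mont \cite{BG} in low dimension. Related topological results are in \cite{AD}. The closest result to Theorem~\ref{t:irr}(a) is due to Chaika and Khalil \cite{CK}, who use Ratner's shearing method to obtain $A$-invariance for flat bundles whose cocycle satisfies a uniform polynomial bound. The statement in the arXiv version of \cite{CK} has no further hypothesis. Example~\ref{ex} shows that one is needed, and Section~\ref{s:app} gives sufficient ones. Our proof uses no shearing and no structure on $X$.

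Parts (b) and (c) of Theorem~\ref{t:main} have antecedents in the theory of random walks. For Zariski dense cocycles into semisimple groups, the appearance of minimal parabolic subgroups is known from boundary theory \cite{BF2,SS}; see also \cite{EM}. For products of independent random matrices, the parametrization of stationary measures by compact orbits in the reductive case is due to Guivarc'h and Raugi \cite{GR} and to Benoist and Quint \cite{BQ}. In the same setting, and assuming a finite first moment, Aoun and Sert \cite{AS} proved that an arbitrary orbit carries at most one stationary measure. Part (c) is modeled on these results.

The main point of this paper is part (a), which rests on computing the algebraic hull of the $N$-action. In Section~\ref{s:hyp} we show, without Lyapunov exponents, that a $P$-invariant line bundle dominates the $G$-invariant bundle it generates. In Section~\ref{s:int} we combine this with a transcendence argument to show that $A$ can move $N$-invariant lines only with integer weights. Theorems~\ref{t:main} and~\ref{t:irr} are proved in Sections~\ref{s:main} and~\ref{s:irr}.

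\section{Applications and a criterion for $P$-invariance}\label{s:app}

\subsection{The criterion}

\begin{corollary}\label{c:crit}
Suppose that $L$ contains $\{1\}\times G$. Then every $N$-invariant lift is $P$-invariant, for $\bH$ and for every bundle obtained from $\bH$ by tensor operations. The hypothesis holds if $G=SL(2,\R)$, the bundle $\bH$ is integrable, and $\lambda_1-\lambda_m<2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:section} below, $Q$ contains $\{1\}\times P$. This subgroup acts trivially on $V$, and together with $Q\cap\pi^{-1}(N)$ it generates $Q$. The first assertion now follows from Theorem~\ref{t:main}(a).

Let $G=SL(2,\R)$, with Lie algebra $\fg$, and suppose that $L$ does not contain $\{1\}\times G$. Since $\pi(L)=G$, the intersection $\fl\cap(0\times\fg)$ is a proper ideal of $\fg$, so it is zero. Hence $X\times\fl$ embeds in $\operatorname{End}(\bH)$. Its quotient $X\times\fg$ has the Lyapunov exponent $2$, so $\lambda_1-\lambda_m\ge2$.
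\end{proof}

The exponents in Example~\ref{ex} are $1,0,-1$, so the constant $2$ is sharp.

\subsection{Representations of lattices and foliated horocycle flows}

Let $\Gamma$ be a lattice in $G=SL(2,\R)$, let $\nu$ be Haar measure on $G/\Gamma$, and let $\rho\colon\Gamma\to GL(V)$ be a representation. Let $\bH_\rho=(G\times V)/\Gamma$ be the associated flat bundle. The action of $U_+$ on $\proj(\bH_\rho)$ is the \emph{foliated horocycle flow}. Denote by $L_\rho$ the real Zariski closure of $\rho(\Gamma)$.

The hull of a cocycle induced from a homomorphism of $\Gamma$ is the Zariski closure of the image (see \cite[\S4.2]{Zi}). Thus $L$ is the Zariski closure of $\{(\rho(\gamma),\gamma)\}$. By Goursat's lemma, Corollary~\ref{c:crit} applies unless there is an algebraic homomorphism $L_\rho\to PGL(2,\R)$ sending each $\rho(\gamma)$ to the class of $\gamma$. For irreducible representations there is no exception.

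\begin{corollary}\label{c:flat}
Let $\rho$ be irreducible. The ergodic $U_+$-invariant lifts of $\nu$ are in bijection with the compact $L_\rho$-orbits in $\proj(V)$. If $\Gamma$ is cocompact, the foliated horocycle flow is uniquely ergodic if and only if there is exactly one such orbit.
\end{corollary}

\begin{proof}
The bundle $\bH_\rho$ is irreducible, so by Theorem~\ref{t:irr} the lifts in question correspond to the compact $L$-orbits. The image of $L$ has finite index in $L_\rho$. Therefore an $L_\rho$-orbit is compact if and only if the finitely many $L$-orbits in it are compact, and one of these is compact only if all are. They lie in a single orbit of the complexification of $L$, so in the compact case they coincide, by Proposition~\ref{p:orbit}. The last assertion follows from unique ergodicity of the horocycle flow on $G/\Gamma$ \cite{Fu}.
\end{proof}

No condition is imposed on the monodromy around the cusps. As an example with $\Gamma$ cocompact, let $L_\rho=SL(k,\C)$, $k\ge2$, act on $V=\R^{2k}$. The flow is then uniquely ergodic, although no Lyapunov exponent is simple.

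\subsection{The Kontsevich--Zorich cocycle}

Let $\nu$ be an ergodic $SL(2,\R)$-invariant probability measure on a stratum of Abelian differentials of genus at least $2$, passing to a finite cover to remove orbifold points. Let $\bH$ be the symplectic complement of the tautological plane in the Hodge bundle. Forni \cite{Fo} proved that the Lyapunov exponents of $\bH$ lie in $(-1,1)$. Corollary~\ref{c:crit} therefore gives the following.

\begin{corollary}
For every $k$, each horocycle invariant lift of $\nu$ to $\proj(\bigwedge^k\bH)$ is invariant under the Teichm\"uller geodesic flow.
\end{corollary}

\section{Construction of an invariant hyperplane}\label{s:hyp}

In this section and the next, $\nu$ is $G$-invariant but need not be ergodic.

\subsection{Sections and convergence in measure}

Identities involving a cocycle are understood to hold for each group element and almost every $x$. The group $G$ acts on measurable functions and sections by
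\[
(gf)(x)=f(g^{-1}x),\qquad (gw)(x)=\alpha(g,g^{-1}x)\,w(g^{-1}x),
\]
and similarly on subbundles and on sections of $\bH^*$. A measurable homomorphism from $G$ to a Polish group is continuous. Hence $g\mapsto\alpha(g,\cdot)$ is continuous for convergence in measure, and the action on sections is jointly continuous. The subbundle \emph{spanned} by a set of sections is the pointwise span of a countable dense subset. Off a set of arbitrarily small measure, each section of that subbundle is a finite combination of the given sections with measurable coefficients.

A family of functions or sections is \emph{tight} if it is bounded in probability. We write $o(1)$ for a family that tends to $0$ in measure as $t\to+\infty$. Both properties are preserved by composition with the maps $a^t$ of $X$. A tight family times $o(1)$ is $o(1)$.

Let $P^\circ$ be the identity component of $P$ as a Lie group. For the rest of this section we fix a nowhere vanishing section $v$ such that
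\begin{equation}\label{e:standing}
\text{the line bundle $\F v$ is $P^\circ$-invariant, and the sections $gv$, $g\in G$, span $\bH$.}
\end{equation}
We choose the trivialization so that $v$ is a constant unit vector. Let $\cB$ be a compact symmetric neighborhood of $e$ in $N^-$, and let $|\cdot|$ be Haar measure on $N^-$, with $|\cB|=1$.

\subsection{A zero--one law}

The next lemma plays the role of the zero--one law in \cite[\S3]{BEW}. The proof combines Furstenberg's device of subspaces of minimal dimension with Mautner's argument.

\begin{lemma}\label{l:01}
For almost every $x$ and every proper subspace $W\subset V$, the set $\{n\in N^-:(nv)(x)\in W\}$ is null.
\end{lemma}

\begin{proof}
Consider the subspaces $W$ for which $\{g\in G:(gv)(x)\in W\}$ has positive Haar measure, and let $\cW(x)$ consist of those of least dimension. Distinct members of $\cW(x)$ give essentially disjoint subsets of $G$, so $\cW(x)$ is countable. Moreover $\cW(hx)=\alpha(h,x)\cW(x)$.

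Let $\bF(x)$ be the member of $\cW(x)$ containing $v(x)$ if there is exactly one, and let $\bF(x)=0$ otherwise. Then $\bF$ is $P^\circ$-invariant, and it is measurable by the projection theorem. The subspace $(g\bF)(x)$ is obtained from $\cW(x)$ and $(gv)(x)$ by the same rule. So for almost every $x$, the map $g\mapsto(g\bF)(x)$ essentially takes countably many values, and it is nonzero on a set of positive measure.

Let $C\subset G$ be a compact set of positive measure. By continuity of translations in $L^1(G)$, for almost every $x$ the measure of $\{g\in C:(gh\bF)(x)\ne(g\bF)(x)\}$ tends to $0$ as $h\to e$. Integrating over $x$ gives $\nu\{h\bF\ne\bF\}\to0$. For $n\in N^-$ we conclude that
\[
\nu\{n\bF\ne\bF\}=\nu\{n_t\bF\ne\bF\}\longrightarrow0 .
\]
Thus $\bF$ is invariant under $N^-$ and $P^\circ$, which generate $G$. It follows that $\bF(x)\ne0$ almost everywhere. Then $\bF$ contains $v$, and $\bF=\bH$ by \eqref{e:standing}. Hence $\{g:(gv)(x)\in W\}$ is null for every proper $W$.

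Finally, $npv$ is proportional to $nv$ for $p\in P^\circ$, and multiplication maps $N^-\times P^\circ$ diffeomorphically onto an open subset of $G$. The lemma follows.
\end{proof}

In particular the sections $nv$, $n\in N^-$, span $\bH$. By compactness of the unit sphere of $\operatorname{End}(V)$, the lemma also gives, for almost every $x$,
\begin{equation}\label{e:nondeg}
\lim_{\delta\to0}\ \sup_{\|Z\|=1}\big|\{n\in\cB:\|Z\,(nv)(x)\|\le\delta\}\big|=0 .
\end{equation}

\subsection{The invariant line dominates}

Define functions $c_t$ by $a^tv=c_tv$, and normalize the action of $a^t$ by setting
\[
\cT_tw=c_t^{-1}\,a^tw,\qquad T_t(x)=c_t(a^tx)^{-1}\alpha(a^t,x).
\]
Then $(\cT_tw)(a^tx)=T_t(x)w(x)$, and $T_t$ is a cocycle over $a^t$ that fixes $v$. Let $D_t(x)$ be the map induced by $T_t(x)$ on $V/\F v$. Since $a^tn=n_ta^t$, we have
\begin{equation}\label{e:r}
\cT_t(nv)=r_t(n)\,n_tv,\qquad\text{where } r_t(n)=(n_tc_t)/c_t .
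\end{equation}

\begin{proposition}\label{p:dom}
Under the assumption \eqref{e:standing}, the following hold.
\begin{itemize}
\item[(a)] $D_t\to0$ in measure as $t\to+\infty$.
\item[(b)] There is a section $\varphi$ of $\bH^*$ with $\varphi(v)=1$ and $\varphi(\cT_tw)=a^t(\varphi(w))$ for every section $w$. For every $n\in N^-$ it satisfies
\begin{equation}\label{e:rphi}
r_t(n)=a^t(\varphi(nv))+o(1),
\end{equation}
and $\varphi(nv)(x)\ne0$ for almost every $(n,x)$.
\item[(c)] There is a set $Y\subset X$ of positive measure such that, for almost every $y$, we have $D_k(a^{-k}y)\to0$ as $k\to+\infty$ through the integers with $a^{-k}y\in Y$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that the family $(T_t)_{t\ge0}$ is tight. Put $Z_t(x)=\alpha(a^t,x)/\|\alpha(a^t,x)\|$. The identity $\alpha(a^t,nx)\alpha(n,x)=\alpha(n_t,a^tx)\alpha(a^t,x)$ gives
\[
\|T_t(x)\|=\frac{\|\alpha(a^t,x)\|}{\|\alpha(a^t,x)v\|}
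\le\frac{\|\alpha(n_t,a^tx)\|\,\|\alpha(n_t,a^tx)^{-1}\|\,\|\alpha(n,x)\|}{\|Z_t(nx)\,(nv)(nx)\|}.
\]
Regard the right side as a function on the probability space $\cB\times X$. The numerator is tight, because $n_t$ stays in a compact set. The change of variables $y=nx$ preserves the measure and turns the denominator into $\|Z_t(y)(nv)(y)\|$. Its reciprocal is tight by \eqref{e:nondeg}. This proves tightness of $(T_t)$.

(a) In \eqref{e:r} the left side is tight and $n_tv\to v$. So $r_t(n)$ is tight, and $\cT_t(nv)=r_t(n)v+o(1)$. In other words, $D_t$ applied to the class of $nv$ tends to $0$ in measure. The sections $nv$ span $\bH$, and (a) follows.

(b) Choose a complement of $\F v$ in $V$, and write $T_t=\left(\begin{smallmatrix}1&b_t\\0&D_t\end{smallmatrix}\right)$. The cocycle identity gives
\[
b_{t+s}(x)-b_t(x)=b_s(a^tx)\,D_t(x).
\]
As $(b_s)_{s\ge0}$ is tight and $D_t=o(1)$, the family $b_t$ is Cauchy in measure. Let $b$ be its limit, and let $\varphi=(1,b)$. Letting $s\to\infty$ above yields $\varphi(a^tx)T_t(x)=\varphi(x)$, which is the required equivariance. Applying $\varphi$ to \eqref{e:r} gives $a^t(\varphi(nv))=r_t(n)\varphi(n_tv)$. Since $\varphi(n_tv)\to1$, we obtain \eqref{e:rphi}. The last claim is Lemma~\ref{l:01} for $W=\ker\varphi(x)$.

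(c) Let $\zeta(n,x)\in V/\F v$ be the class of $(nv)(x)$ divided by $\varphi(nv)(x)$. By \eqref{e:r} and (b),
\begin{equation}\label{e:zeta}
\zeta(n_k,y)=D_k(a^{-k}y)\,\zeta(n,a^{-k}y).
\end{equation}
By Lemma~\ref{l:01}, the distribution of $\zeta(\cdot,x)$ charges no proper subspace. As in \eqref{e:nondeg}, there are $\delta>0$ and a set $Y$ of positive measure such that, for $x\in Y$ and every endomorphism $Z$ of $V/\F v$,
\begin{equation}\label{e:half}
\big|\{n\in\cB:\|Z\zeta(n,x)\|\ge\delta\|Z\|\}\big|\ge\tfrac12 .
\end{equation}

The Lebesgue differentiation theorem holds on $N^-$ for the sets $(a^k\cB a^{-k})n'$, since these are comparable to the balls of a doubling quasi-metric \cite[Chapter I]{St}. So each function $n\mapsto\alpha(n,x)$ is approximately continuous at almost every $n'$. Now $\alpha(nn',x)=\alpha(n,n'x)\alpha(n',x)$. By Fubini's theorem and invariance of $\nu$, for almost every $y$ we have $\alpha(n_k,y)\to\mathrm{Id}$ in measure as a function of $n\in\cB$. Since $(n_kv)(y)=\alpha(n_k^{-1},y)^{-1}v$, it follows that $\zeta(n_k,y)\to0$ in measure on $\cB$. Together with \eqref{e:zeta} and \eqref{e:half}, this proves (c).
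\end{proof}

\section{Integrality of the weights}\label{s:int}

\subsection{A transcendence lemma}

\begin{lemma}\label{l:trans}
Let $f(z)=\log z$, or $f(z)=z^\lambda$ with $\lambda\in\C\setminus\mathbb Z$. There are no measurable maps $\xi_1,\xi_2\colon(0,1)\to(\C^d)^*$ and $w_1,w_2\colon(0,1)\to\C^d$ such that, for almost every $(s,r)$,
\[
\langle\xi_1(s),w_1(r)\rangle\ne0\quad\text{and}\quad
\langle\xi_2(s),w_2(r)\rangle=f(1+sr)\,\langle\xi_1(s),w_1(r)\rangle .
\]
\end{lemma}

\begin{proof}
Suppose that such maps exist. To a set $I\subset(0,1)$ of positive measure associate the ideal of polynomials that vanish at $(w_1(r),w_2(r))$ for almost every $r\in I$. By the Noetherian property we may choose $I$ so that its ideal is maximal among these ideals. A polynomial in $(w_1,w_2)$ that vanishes on a subset of $I$ of positive measure then vanishes almost everywhere on $I$. Hence the coordinates of $w_1$ and $w_2$ generate over $\C$ a field $K$ of measurable functions on $I$.

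For almost every $s$, the field $K$ contains the function $f_s(r)=f(1+sr)$. A subextension of a finitely generated field extension is finitely generated. So the subfield generated by these $f_s$ is generated by finitely many of them, say $f_{s_1},\dots,f_{s_k}$. For some $s$ different from all the $s_i$ we obtain polynomials $p,q$ with
\[
q(f_{s_1},\dots,f_{s_k})\,f_s=p(f_{s_1},\dots,f_{s_k}),\qquad q(f_{s_1},\dots,f_{s_k})\not\equiv0 .
\]
The identity holds on a set of positive measure, so it is an identity of analytic functions of $r$. Continue it along a loop in $\C$ with winding number $1$ about $-1/s$ and winding number $0$ about each $-1/s_i$. The functions $f_{s_i}$ are unchanged, while $f_s$ changes. This is a contradiction.
\end{proof}

\subsection{Two sections with the same horocycle cocycle}

\begin{proposition}\label{p:int}
Let $G=SL(2,\R)$ and $\F=\C$. Let $v_1,v_2$ be nowhere vanishing sections of $\bH$, and suppose that there are functions $c_p$ with $pv_1=c_pv_1$ for all $p=a^tu\in AU_+$.
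\begin{itemize}
\item[(a)] If $\lambda\in\C$ and $pv_2=e^{\lambda t}c_pv_2$ for all such $p$, then $\lambda$ is an integer.
\item[(b)] It is impossible that $pv_2=c_p(v_2+tv_1)$ for all such $p$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\bH_j$ be the subbundle spanned by the $G$-translates of $v_j$. After restricting to a $G$-invariant set of positive measure, we may assume that both have constant rank. Apply Proposition~\ref{p:dom} to $v_1$ in $\bH_1$, to obtain $\cT_t$, $r_t(n)$ and $\varphi_1$. The formula for $\cT_t$ makes sense on all sections of $\bH$, and we extend $\varphi_1$ measurably to $\bH$.

Put $f(z)=z^\lambda$ in case (a) and $f(z)=\log z$ in case (b). We claim that there are sections $\psi_1,\psi_2$ of $\bH^*$, with $\psi_1=\varphi_1$ on $\bH_1$, such that
\begin{equation}\label{e:ratio}
\psi_2(gv_2)=f(e^t)\,\psi_1(gv_1)\qquad\text{for all }g=na^tu\in N^-AU_+ .
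\end{equation}

In case (a), Proposition~\ref{p:dom} also applies to $v_2$ in $\bH_2$. It gives a functional $\varphi_2$, which we extend to $\bH$. The constant $e^{\lambda t}$ cancels in the definition of $r_t(n)$, so these functions are the same for $v_1$ and $v_2$. By \eqref{e:rphi}, the $a^t$-translates of $\varphi_1(nv_1)-\varphi_2(nv_2)$ tend to $0$ in measure. They all have the same distribution, so $\varphi_1(nv_1)=\varphi_2(nv_2)$. For $g=np$ we have $gv_1=(nc_p)\,nv_1$ and $gv_2=e^{\lambda t}(nc_p)\,nv_2$. Thus \eqref{e:ratio} holds with $\psi_j=\varphi_j$.

In case (b), let $\bH'$ be the subbundle spanned by the sections $nv_2$, $n\in N^-$. We show that $\varphi_1$ vanishes on $\bH_1\cap\bH'$. It suffices to consider a section $w$ of $\bH_1$ that is a finite sum $w=\sum_n h_n\cdot nv_2$, with measurable coefficients $h_n$. Put $\kappa=\sum_nh_n\varphi_1(nv_1)$. The hypothesis gives
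\[
\cT_t(nv_2)=r_t(n)\,n_tv_2+t\,\cT_t(nv_1).
\]
Apply $\varphi_1$ to $\cT_tw=\sum_n(a^th_n)\cT_t(nv_2)$. By Proposition~\ref{p:dom}(b), and since $n_tv_2\to v_2$,
\begin{align*}
a^t(\varphi_1(w))&=\sum_n(a^th_n)\,r_t(n)\,\varphi_1(n_tv_2)+t\,a^t\kappa\\
&=(a^t\kappa)\,\varphi_1(v_2)+t\,a^t\kappa+o(1).
\end{align*}
It follows that $t\,a^t\kappa$ is tight, which forces $\kappa=0$. Then $a^t(\varphi_1(w))=o(1)$, so $\varphi_1(w)=0$. Consequently there is a section $\psi$ of $\bH^*$ that equals $\varphi_1$ on $\bH_1$ and vanishes on $\bH'$. For $g=np$ we have $gv_2=(nc_p)\,nv_2+t\,gv_1$. Thus \eqref{e:ratio} holds with $\psi_1=\psi_2=\psi$, and the claim is proved.

Now take $g=u_+^su_-^r$ with $s,r\in(0,1)$. Then $g=na^tu$ with $e^t=1+sr$ and $n=u_-^{r/(1+sr)}$. Translating \eqref{e:ratio} by $u_+^{-s}$ gives the identity of functions
\[
\langle u_+^{-s}\psi_2,\,u_-^rv_2\rangle=f(1+sr)\,\langle u_+^{-s}\psi_1,\,u_-^rv_1\rangle .
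\]
By Proposition~\ref{p:dom}(b), the pairing on the right is nonzero for almost every $(s,r,x)$. By Fubini's theorem we can fix an $x$ at which both statements hold for almost every $(s,r)$. Lemma~\ref{l:trans} now gives (a) and (b).
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

From now on $\nu$ is ergodic. An algebraic group means a Zariski closed subgroup of some $GL(n,\R)$, and a subscript $\C$ denotes its Zariski closure in $GL(n,\C)$. We regard $GL(V)$ as such a group also when $\F=\C$. In that case $\proj(V)$ embeds equivariantly, by $[w]\mapsto[w\otimes\bar w]$, in the real projective space of Hermitian tensors. So it is enough to prove (a) and (c) for real representations of $L$.

Besides Chevalley's theorem that every algebraic subgroup is the stabilizer of a line in some representation, we use the following standard facts.
\begin{itemize}
\item[(F1)] In a unitary representation of $G$, a vector fixed by $N$ or by $a^1$ is fixed by $G$ \cite{Mo}. In particular $N$ and $a^1$ act ergodically on $X$.
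\item[(F2)] If $W$ is a real representation of an algebraic group, then the orbits of the group in $\Prob(\proj(W))$ are locally closed and the stabilizers are algebraic \cite[\S3.2]{Zi}.
\item[(F3)] A probability measure on $\proj(W)$ that is invariant under a unipotent or an $\R$-diagonalizable one-parameter group is carried by its fixed points. This follows from Poincar\'e recurrence.
\end{itemize}

\subsection{Three hulls}\label{ss:hulls}

Among all trivializations of $\bH$, choose one for which $\ha$ takes values in an algebraic subgroup $L_G\subset GL(V)\times G$ that is as small as possible. Next change the trivialization by a map $X\to L_G\cap\ker\pi$, so that $\ha|_{P\times X}$ takes values in an algebraic subgroup $L_P\subset L_G$ that is as small as possible. Finally do the same for $N$, using maps $X\to L_P\cap\ker\pi$, to get $L_N\subset L_P$. These choices exist by the Noetherian property, and each preserves the earlier ones. By minimality, $\pi(L_S)=S$ for $S=G,P,N$.

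\begin{lemma}\label{l:const}
Let $S\in\{G,P,N\}$, and let $W$ be a real representation of $L_S$. Suppose that $f\colon X\to\Prob(\proj(W))$ is measurable and $f(gx)=\ha(g,x)f(x)$ for $g\in S$. Then $f$ is essentially constant, and its value is $L_S$-invariant.
\end{lemma}

\begin{proof}
This is Zimmer's cocycle reduction, with an extra step to keep the second coordinate of $\ha$ unchanged. By (F1) and (F2), the map $f$ takes values in a single orbit $L_S/L'$, with $L'$ algebraic. Composing with $\pi$ gives an $S$-equivariant map $\bar f\colon X\to S/\pi(L')$.

The group $\pi(L')$ has finite index in its Zariski closure, so $S/\pi(L')$ is a finite cover of an orbit in a projective space. By (F3) and connectedness of $N$, the measure $\bar f_*\nu$ is carried by $N$-fixed points. So $\bar f$ is $N$-invariant, and hence constant. Its value is fixed by $S$, which means that $\pi(L')=S$.

Therefore $L_S\cap\ker\pi$ is transitive on $L_S/L'$, and $f(x)=b(x)L'$ for a measurable map $b\colon X\to L_S\cap\ker\pi$. Then $b(gx)^{-1}\ha(g,x)b(x)\in L'$ for $g\in S$. Minimality gives $L'=L_S$.
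\end{proof}

Applied to Dirac masses, the lemma covers equivariant maps to Grassmannians and to algebraic homogeneous spaces. In particular $L_G$ is the extended hull $L$, and every $S$-invariant subbundle of $X\times W$ has the form $X\times W'$ with $W'$ invariant under $L_S$. We set
\[
Q=L_P .
\]

The group $G$ acts on $X\times L/L^0$ through $\ha$, preserving a finite measure. The subset $X\times L_NL^0/L^0$ is $N$-invariant, so it is $G$-invariant by (F1). Thus $\ha$ takes values in $L_NL^0$, and
\begin{equation}\label{e:comp}
L=L_NL^0 .
\end{equation}

\subsection{The hull of $P$: proof of (b)}\label{ss:P}

The group $Q$ contains a cocompact connected solvable algebraic subgroup $R=R_s\ltimes R_u$, where $R_s$ is a split torus and $R_u$ is unipotent \cite{BT}. Since $P$ is amenable, there is a $P$-equivariant map $X\to\Prob(Q/R)$. By Lemma~\ref{l:const}, $Q/R$ has a $Q$-invariant probability measure. By (F3), every unipotent or $\R$-diagonalizable one-parameter subgroup of $Q$ acts trivially on $Q/R$. Hence $R$ contains all these subgroups, $R$ is normal in $Q$, and $Q/R$ is a compact group. In particular $Q$ is amenable.

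Choose a real representation $W$ of $L$ and a line $\ell=\R v$ whose stabilizer is $Q$. We may assume that $Lv$ spans $W$. By Lemma~\ref{l:const}, the constant section $v$ of $X\times W$ satisfies \eqref{e:standing}. By Proposition~\ref{p:dom}(a), there are $t$ and $x$ with $\ha(a^t,x)\in Q$ and $\|D_t(x)\|<1$. The eigenvalue of this element on $\ell$ is simple and strictly largest in modulus. Let $\tau$ be its hyperbolic Jordan component. Then $\tau$ has the same property, and it lies on an $\R$-diagonalizable one-parameter subgroup of $Q$. So $\tau\in R$.

Write $\fl=\fl_-\oplus\fl_+$, where $\Ad\tau$ has eigenvalues $<1$ on $\fl_-$ and $\ge1$ on $\fl_+$. If $Z\in\fl_+$ is an eigenvector of $\Ad\tau$, then $Zv$ lies in an eigenspace of $\tau$ whose eigenvalue is at least that of $v$. So $Zv\in\ell$, and we obtain
\begin{equation}\label{e:plus}
\fl_+\subset\fq .
\end{equation}

\begin{lemma}\label{l:conn}
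Let $Q'$ be an algebraic group with $Q\subset Q'\subset L$, and let $J$ be a connected normal complex algebraic subgroup of $L_\C$. Then $Q'_\C\cap J$ is connected, and its image in the reductive quotient of $J$ is parabolic.
\end{lemma}

\begin{proof}
The one-parameter group through $\tau$ acts by conjugation on the reductive quotient of $J$. It acts trivially on the central torus, and by inner automorphisms on the semisimple part. The sum of the eigenspaces of $\tau$ with eigenvalue $\ge1$ in the Lie algebra of that quotient is therefore a parabolic subalgebra. By \eqref{e:plus} the image of $Q'_\C\cap J$ is a parabolic subgroup, so it is connected. The kernel is a unipotent group, so it is connected too.
\end{proof}

Taking $J=L^0_\C$ gives $Q\cap L^0=Q^0$. With \eqref{e:comp} this yields
\begin{equation}\label{e:Qcomp}
Q=L_NQ^0 .
\end{equation}
Let $Q'$ be the normalizer of $\fq$ in $L$. Then $\tau$ acts trivially on $\operatorname{Lie}(Q')/\fq$, while by \eqref{e:plus} it contracts $\fl/\fq$. So $\operatorname{Lie}(Q')=\fq$. Lemma~\ref{l:conn} gives $Q'\cap L^0=Q^0$, and then $Q'=Q$ by \eqref{e:comp}. If $L$ is reductive, the lemma shows that $Q^0$ is parabolic in $L^0$. Being amenable, it is a minimal parabolic subgroup.

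\medskip\noindent\textbf{The annihilator of $\bD$.}
For $p\in P$, the elements $a^{-t}pa^t$ stay bounded as $t\to+\infty$. Hence $\bD$ is $P$-invariant, and $\bD=X\times\fd$ for a $Q$-invariant subspace $\fd\subset\fl^*$. Every section $\xi$ of $\bD$ satisfies $a^{-t}\xi=o(1)$.

The map $Z\mapsto(v\mapsto Zv\bmod\ell)$ embeds $\fl/\fq$ equivariantly in $\operatorname{Hom}(\ell,W/\ell)$, and $\ha(a^t,x)$ acts on the latter space as $D_t(x)$. For a section $\xi$ of $X\times\fq^\perp$ we have $(a^{-t}\xi)(x)=\xi(a^tx)\circ\Ad\ha(a^t,x)$, which is $o(1)$ by Proposition~\ref{p:dom}(a). Thus $\fq^\perp\subset\fd$.

For the converse, we first show that $R_s$ has no zero weight on $\fd$. Otherwise some irreducible $Q$-subquotient of $\fd$ has a nonzero $R_s$-fixed vector. The normal unipotent subgroup $R_u$ acts trivially on this subquotient, and then so does the normal subgroup $R$. So $Q$ preserves a norm on it, and a nonzero constant section cannot tend to $0$ under $a^{-t}$. This is a contradiction.

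Now let $\xi\in\fd$ have weight $\chi\ne0$, and let $Z\in\fq$ have weight $-\chi$. The covector $\xi\circ\operatorname{ad}Z$ lies in $\fd$ and has weight zero, so it vanishes. Evaluating it at $h\in\operatorname{Lie}(R_s)$ gives $\chi(h)\xi(Z)=0$, whence $\xi(Z)=0$. The other weight spaces of $\fq$ pair trivially with $\xi$. Therefore $\fd=\fq^\perp$.

\medskip\noindent\textbf{The integrable case.}
If $\bH$ is integrable, so is the subbundle $X\times\fl$ of $\operatorname{End}(\bH)\oplus(X\times\fg)$. Let $\bF$ be the sum of its Lyapunov subbundles with exponent $\ge0$. The annihilator of $\bF$ has positive exponents, so it lies in $\bD$. Thus $X\times\fq\subset\bF$. For equality we must show that all exponents of $X\times\fl/\fq$ are negative. As in \cite{BF2}, we deduce this from pointwise contraction.

Let $f$ be the logarithm of the Jacobian of $a^1$ on a Lyapunov subbundle of $X\times\fl/\fq$. Take $Y$ from Proposition~\ref{p:dom}(c), and shrink it so that on $Y$ the integrable norm is uniformly comparable to a constant norm. Then for almost every $y$,
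\[
\sum_{i=1}^kf(a^{-i}y)\longrightarrow-\infty\qquad\text{along the $k$ with }a^{-k}y\in Y .
\]
The ergodic theorem excludes $\int f\,d\nu>0$. If $\int f\,d\nu=0$, then by Atkinson's theorem \cite{At} almost every $y\in Y$ admits infinitely many $k$ for which $a^{-k}y\in Y$ and the sum lies in $(-1,1)$. So $\int f\,d\nu<0$, and (b) is proved.

\subsection{The hull of $N$: proof of (a)}

\begin{proposition}\label{p:N}
$L_N=Q\cap\pi^{-1}(N)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a homomorphism $P\to Q/L_N$.} This construction is familiar from proofs of superrigidity; see \cite{BF1}. For $p\in P$ and $u\in N$ the cocycle identity gives
\[
\ha(p,ux)^{-1}=\ha(u,x)\,\ha(p,x)^{-1}\,\ha(pup^{-1},px)^{-1}.
\]
So the map $x\mapsto\ha(p,x)^{-1}L_N\in Q/L_N$ is $N$-equivariant. By Lemma~\ref{l:const} it is constant and its value is fixed by $L_N$. Hence $\ha(p,x)$ normalizes $L_N$, and by minimality of $Q$ the subgroup $L_N$ is normal in $Q$.

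The coset $\theta(p)=\ha(p,x)L_N$ does not depend on $x$. It defines a measurable, hence continuous, homomorphism $\theta\colon P\to Q/L_N$, trivial on $N$. Its image is Zariski dense, again by minimality of $Q$.

Choose a real representation $W$ of $L$ and a line with stabilizer $L_N$. Let $W_0$ be the eigenspace of $L_N$ containing this line. The group $Q$ permutes the finitely many eigenspaces of $L_N$, so by \eqref{e:Qcomp} it preserves $W_0$. The kernel of $Q\to PGL(W_0)$ is $L_N$. We may therefore view $\theta$ as a homomorphism $MA\to PGL(W_0)$. Its restriction to $A$ lifts to a homomorphism $\sigma\colon A\to SL(W_0)$.

\emph{Step 2: the weights of $\sigma$ are rational.} For each simple restricted root $\beta$ there is a homomorphism $SL(2,\R)\to G$ that maps $U_+$ into $N$ and $\operatorname{diag}(e^t,e^{-t})$ to $\exp(th_\beta)$. The coroots $h_\beta$ form a basis of $\operatorname{Lie}(A)$. Fix $\beta$, put $\Lambda=d\sigma(h_\beta)$, and let $SL(2,\R)$ act on $X\times(W\otimes\C)$ through this homomorphism. By the definition of $\theta$, for each $p=\operatorname{diag}(e^t,e^{-t})\,u$ with $u\in U_+$ there is a function $c_p$ such that
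\[
pw=c_p\,e^{t\Lambda}w\qquad\text{for all constant sections }w\in W_0\otimes\C .
\]
Proposition~\ref{p:int}(b), applied to the first two vectors of a Jordan chain, shows that $\Lambda$ is diagonalizable. Proposition~\ref{p:int}(a), applied to two eigenvectors, shows that the eigenvalues of $\Lambda$ differ by integers. As $\Lambda$ has trace zero, its eigenvalues are rational.

\emph{Step 3: dimensions.} By Step 2, $\sigma(A)$ is diagonalizable, with weights that are rational on the basis $(h_\beta)$. So its Zariski closure has dimension at most $\dim A$. The group $\theta(M)$ is compact, hence algebraic, and it commutes with $\theta(A)$. Therefore
\[
\dim Q/L_N\le\dim M+\dim A=\dim P/N .
\]
Since $\pi(Q)=P$ and $L_N\subset Q\cap\pi^{-1}(N)$, the last two groups have the same dimension.

\emph{Step 4: components.} Let $J$ be the kernel of the surjection $\pi\colon L^0_\C\to G_\C$. It is connected, because $G_\C$ is simply connected. By Lemma~\ref{l:conn}, $Q_\C\cap J$ is connected. The group $Q_\C\cap L^0_\C\cap\pi^{-1}(N_\C)$ has $Q_\C\cap J$ as a normal subgroup with unipotent quotient, so it is connected as well. By Step 3 it equals the identity component of $(L_N)_\C$. Hence $Q\cap L^0\cap\pi^{-1}(N)\subset L_N$, and \eqref{e:comp} finishes the proof.
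\end{proof}

A lift is $N$-invariant if and only if its disintegration $x\mapsto\eta_x$ is $N$-equivariant. By Lemma~\ref{l:const} and Proposition~\ref{p:N}, this means that the lift is $\nu\times\eta$, with $\eta$ invariant under $Q\cap\pi^{-1}(N)$. For $p\in P$, the elements $\ha(p,x)$ lie in the coset $Q\cap\pi^{-1}(p)$ of this group. So $p$ maps $\nu\times\eta$ to $\nu\times q\eta$, for any $q$ in that coset. This proves (a).

\subsection{Orbits: proof of (c)}

Let $W$ be a real representation of $L$. By (F3), a $Q$-invariant probability measure on $\proj(W)$ is carried by the fixed set of $R$. On that set $Q$ acts through the compact group $Q/R$, so the extreme invariant measures are the invariant measures on single orbits. By amenability every compact $Q$-orbit carries an invariant measure, and so lies in the fixed set. In view of (a), this gives the bijection in (c).

\begin{proposition}\label{p:orbit}
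If $z,z'\in\proj(W)$ are fixed by $R$ and $z'\in L_\C z$, then $z'\in Qz$.
\end{proposition}

\begin{proof}
By \eqref{e:comp} we have $L_\C=QL^0_\C$. So we may assume that $z'=lz$ with $l\in L^0_\C$. Let $U=\exp(\fl_-\otimes\C)$, a unipotent group that is contracted under conjugation by $\tau$. By \eqref{e:plus}, the set $UQ^0_\C$ contains a nonempty Zariski open subset of $L^0_\C$, so it meets its right translate by $l$. This gives $q,q'\in Q^0_\C$ and $u\in U$ with
\[
q'z'=uqz .
\]
Both $qz$ and $q'z'$ are fixed by $\tau$, because $\tau\in R$ and $R$ is normal in $Q$. Applying $\tau^k$ and letting $k\to\infty$, we get $q'z'=qz$. Thus $z'\in Q^0_\C z$.

It remains to pass to real points. Let $W'$ be the eigenspace of $R$ containing $z$. It is $Q^0$-invariant, so it contains $z'$. The group $Q^0$ acts on $\proj(W')$ through a compact group, so it preserves a Euclidean form on $W'$ up to scalars. Suppose that $Q^0z\ne Q^0z'$. By the Stone--Weierstrass theorem and averaging, $z$ and $z'$ are separated by a $Q^0$-invariant function $F(w)/\langle w,w\rangle^k$, with $F$ a homogeneous polynomial of degree $2k$. By Zariski density this function is $Q^0_\C$-invariant on the set $\langle w,w\rangle\ne0$ in $\proj(W'\otimes\C)$. This is a contradiction.
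\end{proof}

So an $L$-orbit contains at most one compact $Q$-orbit. A compact $L$-orbit contains one, since it carries a $Q$-invariant probability measure. If $L$ is reductive, then $L/Q$ is compact by (b), and an $L$-orbit that contains a compact $Q$-orbit is compact. This proves (c).

\subsection{Lyapunov subbundles: proof of (d)}\label{ss:lyap}

Put $\bE_{\ge j}=\bigoplus_{i\ge j}\bE_i$ and $\bE_{\le j}=\bigoplus_{i\le j}\bE_i$. A section $w$ lies in $\bE_{\ge j}$ if and only if $e^{-\kappa t}a^tw=o(1)$ for all $\kappa>\lambda_j$. For $g\in N^-MA$, the elements $a^tga^{-t}$ stay bounded as $t\to+\infty$. So $\bE_{\ge j}$ is $N^-MA$-invariant. In the same way $\bE_{\le j}$ is $P$-invariant.

Let $\nu\times\eta$ be an ergodic $P$-invariant lift. As in \cite{BEW}, Poincar\'e recurrence shows that it is carried by $\bigcup_j\proj(\bE_j)$: the ratio of the norms of two nonzero Oseledets components of a vector tends to $0$ or $\infty$ along its orbit. Since the sets $\proj(\bE_{\le j})$ are $P$-invariant, the lift is carried by a single $\proj(\bE_j)$.

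Let $\bF$ be the product of $X$ with the span of the support of $\eta$. It is $P$-invariant and contained in $\bE_j$. So $g\bF\subset\bE_{\ge j}$ for $g$ in the dense set $N^-P$, and by continuity for all $g\in G$. The smallest $G$-invariant subbundle $\bH'$ containing $\bF$ therefore lies in $\bE_{\ge j}$. Its top Lyapunov subbundle is $\bH'\cap\bE_j$, which contains $\bF$. This completes the proof of Theorem~\ref{t:main}. \qed

\section{Proof of Theorem~\ref{t:irr}}\label{s:irr}

The following lemma does not require irreducibility.

\begin{lemma}\label{l:section}
Let $s\colon G\to L$ be an algebraic homomorphism with normal image and with $\pi\circ s=\mathrm{id}$. Then $s(P)\subset Q$.
\end{lemma}

\begin{proof}
The subspace $ds(\fg)$ is a semisimple ideal of $\fl$, so $ds(\fg)\cap\fl_+$ is a parabolic subalgebra of it. By \eqref{e:plus} this subalgebra lies in $\fq$, so $d\pi$ maps it into $\fp=\operatorname{Lie}(P)$. As $\fp$ is a minimal parabolic subalgebra, $ds(\fg)\cap\fl_+=ds(\fp)$. Hence $s(P^\circ)\subset Q$, and $P^\circ$ is Zariski dense in $P$.
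\end{proof}

Now let $\bH$ be irreducible. Then $V$ is an irreducible $L$-module. The unipotent radical of $L$ acts trivially on $V$ and has trivial image in $G$, so $L$ is reductive. Part (b) of Theorem~\ref{t:irr} follows from Theorem~\ref{t:main}(c).

Let $\fg'$ be the sum of the simple ideals of $\fl$ that are not contained in $\ker d\pi$. It is invariant under $\Ad L$, and $d\pi$ maps it isomorphically onto $\fg$. Since $G_\C$ is simply connected, the inverse map integrates to a homomorphism $s$ as in Lemma~\ref{l:section}.

An element $l\in L$ acts on $s(G)$ as conjugation by $s(\pi(l))$, so it preserves each $s(G)$-isotypic component of $V$. Hence $V$ is a multiple of a single irreducible representation of $G$. It follows that $s(A)$ acts on the space $V^{s(N)}$ of $s(N)$-fixed vectors by one character, the highest restricted weight.

By Theorem~\ref{t:main}(a), an $N$-invariant lift has the form $\nu\times\eta$, with $\eta$ invariant under $Q\cap\pi^{-1}(N)$. This group contains $s(N)$, so by (F3) the measure $\eta$ is carried by $\proj(V^{s(N)})$. There $s(A)$ acts trivially. Thus $\eta$ is invariant under
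\[
s(A)\,\big(Q\cap\pi^{-1}(N)\big)=Q\cap\pi^{-1}(AN),
\]
and the lift is $AN$-invariant. If $G=SL(2,\R)$, the stabilizer of $\eta$ in $Q$ has index at most $2$ and is algebraic by (F2). So it contains $Q^0$ as well as $L_N$, and it equals $Q$ by \eqref{e:Qcomp}. This proves (a).

Finally, suppose that $\bH$ is integrable. By Theorem~\ref{t:main}(d) and ergodic decomposition, every $P$-invariant lift is carried by $\proj(\bE_1)$. If $\mu$ is an $N$-invariant lift, then by (a) its average over $M$ is $P$-invariant. The set $\proj(\bE_1)$ is $M$-invariant by \S\ref{ss:lyap}, so $\mu$ and its average give it the same mass. This proves (c). \qed

\end{document}
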